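\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Smooth plane-filling curves of prescribed degree over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A smooth plane curve over $\FF_q$ that contains every $\FF_q$-point of the plane has degree at least $q+2$.
We sieve out the singular curves and show that, for $q$ above an absolute constant, every degree $d\geq q+2$ occurs.
We also show that the degree $q+3$ occurs over every finite field, which answers a question of Asgarli and Ghioca.
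\end{abstract}

\section{Introduction.}
A curve in $\PP^2$ over $\FF_q$ is \emph{plane-filling} if it passes through all of $\PP^2(\FF_q)$.
We determine the degrees of smooth plane-filling curves, up to finitely many cases.

\begin{maintheorem}
\mbox{}
\begin{enumerate}
\item[(a)] For every prime power $q$ there is a smooth plane-filling curve of degree $q+3$ over $\FF_q$.
\item[(b)] There is an absolute constant $q_0$ such that, for all $q\geq q_0$ and all $d\geq q+2$, there is a smooth plane-filling curve of degree $d$ over $\FF_q$. Such a curve exists for all but finitely many pairs $(q,d)$ with $d\geq q+2$.
\end{enumerate}
\end{maintheorem}

Katz \cite{Katz} asked whether all the rational points of a smooth variety over a finite field lie on one smooth curve.
Gabber \cite{Gabber} and Poonen \cite{Poonen} showed that they do.
In the plane, Poonen's theorem gives such a curve in every degree that is large enough in terms of $q$.
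At the other end, Homma and Kim \cite{HK}, completing work of Tallini, proved that the least degree is $q+2$ for every $q$.
The range of degrees in (b) is therefore optimal.

Asgarli and Ghioca \cite{AG} studied the degrees in between.
Their Question~1.1 asks whether $q+3$ always occurs.
They constructed curves of this degree that are smooth at all $\FF_{q^2}$-points, and they checked smoothness by computer for odd $q<200$ and even $q\leq512$.
We prove (a) for $q\geq200$ without a computer, and use their computation for the smaller fields.

They also made conjectures about an explicit pencil of curves of degree $q+1+r$.
Theorem~\ref{pencil} proves their Conjecture~4.4 for all $r$, and their Conjecture~4.3 for $r\geq6$.
We do not settle their remaining conjectures on these particular curves, and we do not know whether there are any exceptional pairs in (b).

The proof estimates the probability that a plane-filling curve of degree $q+1+r$ is smooth.
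Rational singular points are handled in Section~\ref{rational} by a truncated inclusion--exclusion.
As in \cite{Poonen}, the difficulty lies in singular points of high degree.
Poonen treats these by adding $p$-th powers to the equation, and there is no room for this when $r$ is smaller than the characteristic $p$.

We use the familiar device of treating a point and its Frobenius image as independent variables.
The conjugates of a singular point then solve an overdetermined system whose degrees do not involve $q$.
Section~\ref{chains} bounds the probability that such a system is solvable.
We apply the bound to all plane-filling curves in Section~\ref{small}, and to a subfamily in Section~\ref{medium}.
Together these cover $r\leq q^{3/5}$.
For larger $r$, Section~\ref{large} uses the Schwartz--Zippel lemma with multiplicities from \cite{DKSS}.
Section~\ref{pencilsection} treats the pencil, and Section~\ref{results} completes the proof.

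\section{Preliminaries.}
Let $k=\FF_q$, let $p$ be its characteristic, and let $\Fr(x:y:z)=(x^q:y^q:z^q)$.
A point or line is \emph{rational} if it is defined over $k$.
The degree of a geometric point is the size of its $\Fr$-orbit.
A form is \emph{singular} at a point if it vanishes there together with its partial derivatives, so the zero form is singular everywhere.
Implied constants are absolute unless a subscript indicates otherwise.

Let $S_j$ be the space of forms of degree $j$ in $k[x,y,z]$.
For a closed point $P$, let $h_P(j)$ be the codimension in $S_j$ of the forms vanishing at $P$.
This is a nondecreasing function of $j$, and it equals $\deg P$ for $j\geq\deg P-1$.

The common zero set of
\[G_1=y^qz-yz^q,\qquad G_2=z^qx-zx^q,\qquad G_3=x^qy-xy^q\]
is $\PP^2(k)$.

\begin{notation}
Let $r\geq2$ and $d=q+1+r$.
For $Q=(Q_1,Q_2,Q_3)\in S_r^3$ we put
\[F_Q=Q_1G_1+Q_2G_2+Q_3G_3.\]
This form has degree $d$ and vanishes on $\PP^2(k)$.
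We choose $Q$ uniformly at random, and write $\varepsilon(q,r)$ for the probability that $F_Q$ has a singular point that is not rational.
\end{notation}

\begin{definition}
For $v=(x,y,z)$ and $w=(X,Y,Z)$ let
\[\Phi_Q(v,w)=\det(w,v,Q(v))=w\cdot(v\times Q(v)).\]
We write $v\to w$, and call this a \emph{link}, if the form $\Phi_Q(\,\cdot\,,w)$ of degree $r+1$ is singular at $v$.
A \emph{chain} is a sequence of links $v_0\to v_1\to\cdots$.
\end{definition}

A given link imposes three linear conditions on $Q$.
If we regard $Q$ as a vector field, links are compatible with linear changes of coordinates over $\bar k$, and the curve $F_Q=0$ is compatible with those over $k$.

\begin{lemma}\label{link}
The form $F_Q$ is singular at $v$ if and only if $v\to\Fr v$.
In that case $v\to\Fr v\to\Fr^2v\to\cdots$ is a chain.
A rational point $v$ is singular if and only if $v\times Q(v)=0$.
\end{lemma}
\begin{proof}
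We have $F_Q(v)=\Phi_Q(v,\Fr v)$, and $q$-th powers have derivative zero.
This gives the first statement.
The second holds because the singular locus is stable under $\Fr$.
For the third, the differential of $\Phi_Q(\,\cdot\,,v)$ at $v$ is $\xi\mapsto\det(v,\xi,Q(v))$.
\end{proof}

\begin{lemma}\label{jets}
Let $P$ be a closed point of degree $s\geq2$.
If $h_P(e)=s$ and $r\geq2e+1$, then $F_Q$ is singular at $P$ with probability $q^{-3s}$.
\end{lemma}
\begin{proof}
Over $\bar k$, choose forms $f_1,\dots,f_s$ of degree $e$ such that $f_j$ vanishes at all geometric points of $P$ except the $j$-th.
Combinations of the $f_j^2$ with coefficients of degree $r-2e\geq1$ have arbitrary first-order jets at these $s$ points.
Some $G_i$ is nonzero at $P$.
So varying $Q_i$ already shows that the $3s$ linear conditions are independent.
\end{proof}

\section{The sieve over the rational points.}\label{rational}

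\begin{lemma}\label{sieve}
If $q\geq200$, then $F_Q$ has no rational singular point with probability greater than $0.32$.
\end{lemma}
\begin{proof}
By Lemma~\ref{link}, each rational point is singular with probability $q^{-2}$.
Any three of these events are independent, because forms of degree $r\geq2$ take arbitrary values at three points.
Put $\sigma_j=\binom{q^2+q+1}{j}q^{-2j}$.
Bonferroni's inequality bounds the probability from below by
\[1-\sigma_1+\sigma_2-\sigma_3\geq1-1.006+0.5-0.17>0.32.\qedhere\]
\end{proof}

For $q\geq200$, a smooth plane-filling curve of degree $d$ therefore exists whenever $\varepsilon(q,r)\leq0.32$.

\section{Counting solvable systems.}\label{chains}
Let $T=\PP^{n_0}\times\cdots\times\PP^{n_t}\times\PP^N$ over $\bar k$, with hyperplane classes $H_0,\dots,H_t,h$.
Let $\pi$ be the last projection, and regard $k^N$ as a subset of $\Aff^N\subset\PP^N$.
The nonzero monomials in $H_0,\dots,H_t,h$ form a basis of the Chow ring.
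Effective cycles have nonnegative coefficients in this basis.

\begin{notation}
For a class $\gamma$ written in this basis, $\|\gamma\|$ is its value at $H_i=1$ and $h=1/q$.
We write $\gamma\leq\gamma'$ if $\gamma'-\gamma$ has nonnegative coefficients.
\end{notation}

The second part of the next lemma is a form of the refined B\'ezout theorem (see \cite[Chapter~12]{Fulton}).

\begin{lemma}\label{bezout}
Let $W\subset T$ be a closed subset of pure codimension $c$.
\begin{enumerate}
\item[(i)] The proportion of points of $k^N$ that lie in $\pi(W)$ is at most $\|[W]\|$.
\item[(ii)] If $W$ is an irreducible component of the zero set of a section of a globally generated vector bundle $E$ of rank $c$, then $[W]\leq c_c(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may assume that $W$ is irreducible.
Let $\pi(W)$ have dimension $j$ and degree $\delta$.
By the standard B\'ezout bound for affine varieties over $\bar k$, it contains at most $\delta q^j$ points of $k^N$.
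Cutting $W$ by $j$ general hyperplanes from $\PP^N$ leaves $\delta$ nonempty fibres of $\pi|_W$.
Each has positive intersection number with some monomial in the $H_i$.
So the coefficients in $[W]$ of the monomials of degree $N-j$ in $h$ add up to at least $\delta$.
Thus $\|[W]\|\geq\delta q^{j-N}$.

For (ii), call the section $\sigma$ and let $\sigma'$ be a general section.
Every component of the zero set of $\sigma+u\sigma'$ in $T\times\Aff^1$ has dimension at least $\dim W+1$.
A component containing $W\times\{0\}$ cannot lie in $u=0$, so it dominates $\Aff^1$.
The general fibre of the zero scheme has pure codimension $c$ and class $c_c(E)$.
Its specialization at $u=0$ is an effective cycle containing $W$.
\end{proof}

\section{The case of small $r$.}\label{small}

\begin{definition}
Let $U\subset(\PP^2)^5$ be the open set of $(v_0,\dots,v_4)$ such that no three consecutive points are collinear, $v_0\neq v_3$, and $v_0,v_1,v_3,v_4$ do not all lie on one line.
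\end{definition}

\begin{lemma}\label{independent}
For $(v_0,\dots,v_4)\in U$, the chain $v_0\to\cdots\to v_4$ imposes $12$ independent conditions on $Q\in S_r^3\otimes\bar k$.
For noncollinear $v_1,v_2,v_3$, the chain $v_1\to v_2\to v_3\to v_1$ imposes $9$ independent conditions.
\end{lemma}
\begin{proof}
We may assume $r=2$, since we can multiply $Q$ by a form of degree $r-2$ that vanishes at none of the points.
The vector $(A,B,C)=v\times Q(v)$ then ranges over the $15$-dimensional space of triples of cubics with $xA+yB+zC=0$.

Choose coordinates in which $v_1,v_2,v_3$ are the coordinate points $e_1,e_2,e_3$.
Then $v_0=(a:b:1)$ and $v_4=(1:\beta:\gamma)$.
The links $v_1\to v_2\to v_3$ say that $B$ is singular at $e_1$ and $C$ is singular at $e_2$.
Comparing coefficients leaves the $9$-dimensional space
\begin{align*}
A&=p_1y^3+p_2x^2z+p_3xyz+p_4y^2z+p_5xz^2+p_6yz^2+p_7z^3,\\
B&=-p_1xy^2-p_4xyz+p_8xz^2+p_9z^3,\\
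C&=-p_2x^3-p_3x^2y-p_5x^2z-(p_6+p_8)xyz-p_7xz^2-p_9yz^2.
\end{align*}
The link $v_3\to v_4$ says that $A+\beta B+\gamma C$ is singular at $e_3$, that is,
\[p_7=-\beta p_9,\qquad p_6=\gamma p_9,\qquad p_5=\gamma p_7-\beta p_8.\]
These conditions are independent for all $\beta,\gamma$.
Taking $\beta=\gamma=0$ gives the second statement.

The link $v_0\to v_1$ says that $A$ is singular at $v_0$.
Under the conditions imposed so far, $A$ can still be any linear combination of $y^3,x^2z,xyz,y^2z$ and $\beta xz^2$.
If $b\neq0$, then $y^3,y^2z,xyz$ have independent first-order jets at $v_0$.
If $b=0$, the definition of $U$ forces $a\neq0$ and $\beta\neq0$.
In that case $x^2z,xyz,\beta xz^2$ have independent first-order jets at $v_0$.
\end{proof}

\begin{lemma}\label{smallresult}
If $q\geq200$, then
\[\varepsilon(q,r)\leq\frac2q+\frac{(r+2)^{12}}{q^2}\qquad\text{and}\qquad\varepsilon(q,2)\leq0.23.\]
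\end{lemma}
\begin{proof}
We divide the nonrational points into three classes.

\medskip\noindent\textbf{Points on a rational line.}
Take the line to be $z=0$.
The restriction of $F_Q$ to it is $gG_3$, where $g=Q_3(x,y,0)$.
We have $g=0$ with probability at most $q^{-3}$.
If $g\neq0$, a singular closed point of degree $s\geq2$ on the line is a multiple zero of $g$, so $2s\leq r$.
By Lemma~\ref{jets} with $e=s-1$, these points contribute at most $\sum_{s\geq2}q^{-2s}/s\leq q^{-4}$.
All rational lines together contribute at most $(q^2+q+1)(q^{-3}+q^{-4})$.

\medskip\noindent\textbf{Other points of degree $3$.}
If $v$ lies on no rational line, then $v,\Fr v,\Fr^2v$ are not collinear, because a line through them would be stable under $\Fr$.
By Lemma~\ref{independent}, such points of degree $3$ contribute at most $\frac13(q^6+q^3+1)q^{-9}\leq q^{-3}$.
The first two classes together contribute at most $2/q$.

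\medskip\noindent\textbf{The remaining points.}
Points of degree $2$ lie on rational lines.
So a remaining point $v$ has degree at least $4$.
Put $v_i=\Fr^iv$.
Then $v_0\neq v_3$ and $v_1\neq v_4$.
Suppose that $v_0,v_1,v_3,v_4$ lie on a line.
Applying $\Fr$ to the first three shows that $v_1,v_2,v_4$ are collinear.
Hence $v_0,v_1,v_2$ are collinear, which is impossible.
Therefore $(v_0,\dots,v_4)\in U$.

Identify $S_r^3$ with $k^N$.
By Lemma~\ref{independent}, the tuples $(v_0,\dots,v_4,Q)\in U\times\Aff^N$ with $v_0\to\cdots\to v_4$ form a vector bundle over $U$.
Its closure $W$ in $(\PP^2)^5\times\PP^N$ is irreducible of codimension $12$.
If $F_Q$ is singular at a point of the third class, then $Q\in\pi(W)$.

Let $J$ be the bundle of first-order jets of $\mathcal O_{\PP^2}(r+1)$.
It is globally generated.
It is an extension of $\mathcal O(r+1)$ by $\Omega^1(r+1)$, so by the Euler sequence it has the Chern classes of $\mathcal O(r)^3$.
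The link $v_i\to v_{i+1}$ is the vanishing of a section of the pullback of $J$ from the $i$-th factor, twisted by $H_{i+1}+h$.
The variety $W$ is a component of the common zero set of these four sections.
Lemma~\ref{bezout}(ii) gives
\[[W]\leq\theta_r:=\prod_{i=0}^3(rH_i+H_{i+1}+h)^3.\]
Since $H_i^3=0$, every nonzero monomial of $\theta_r$ is divisible by $h^2$.
So $\|\theta_r\|\leq(r+2)^{12}q^{-2}$, and the first inequality follows from Lemma~\ref{bezout}(i).

\medskip\noindent\textbf{A sharper bound for $r=2$.}
The chain of a singular point continues with $v_4\to v_5$.
So the first-order jets of $A,B,C$ at $v_4$ are linearly dependent.
Their determinant is a section of a line bundle of class $6H_4+3h$.
To see that it is not identically zero on $W$, take
\[(v_0,\dots,v_4)=\bigl((0:1:1),e_1,e_2,e_3,(1:0:1)\bigr),\qquad(A,B,C)=(x^2z,\,xz^2,\,-x^3-xyz).\]
This gives a point of $W$.
In the chart $x=1$, the jets of $z,z^2,-1-yz$ at $(y,z)=(0,1)$ have determinant $\pm1$.
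We may thus replace $W$ by a subset of pure codimension $13$ whose class is at most $\theta_2\cdot(6H_4+3h)$.

Every monomial of this class is divisible by $h^4$, except $H_0^2\cdots H_4^2h^3$.
To find the coefficient of the latter, let $M_{jl}$ be the coefficient of $H_i^{2-j}H_{i+1}^lh^{1+j-l}$ in $(2H_i+H_{i+1}+h)^3$, for $0\leq j,l\leq2$.
Then
\[M=\begin{pmatrix}12&12&0\\6&12&6\\1&3&3\end{pmatrix},\qquad(1,0,0)M^4=(92232,\,133704,\,43416).\]
The coefficient is $6\cdot133704+3\cdot43416=932472$.
The sum of all coefficients is at most $9\cdot4^{12}$.
For $q\geq200$ we obtain
\[\varepsilon(q,2)\leq\frac2q+\frac{932472}{q^3}+\frac{9\cdot4^{12}}{q^4}\leq0.01+0.117+0.095<0.23.\qedhere\]
\end{proof}

\section{The case of intermediate $r$.}\label{medium}
We now use a subfamily in which one of the three equations of a link has bounded degree.
For a binary form $b(x,y)$ of degree $r$ over $k$, let
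\[F^b=z^{r-1}(zG_1+xG_2)+b(x,y)G_3.\]

\begin{lemma}\label{mediumresult}
If $17\leq r\leq q^{3/5}$ and $b$ is chosen uniformly at random, then $F^b$ defines a smooth curve with probability at least $\frac1{15}-O(q^{-2/5})$.
\end{lemma}
\begin{proof}
The curve is smooth at $e_3=(0:0:1)$, where its equation has linear term $-y$.
We sort the other points by their projection $(x:y)$.

\medskip\noindent\textbf{Rational projections.}
For $c\in k$ we have
\[F^b(1,0,z)=z^{r-1}(z^q-z),\qquad F^b(c,1,z)=z^{r-1}(z^q-z)(c^2-z).\]
So a singular point with rational projection has $z=0$, or is $(c:1:c^2)$.
A point of the first kind is singular exactly when $b$ vanishes there.
A point of the second kind is singular for at most one value of $b(c,1)$, because the derivative of $b(x,1)(x^q-x)$ at $c$ is $-b(c,1)$.

It is therefore enough that $b$ avoids two specified values at each of $q+1$ points.
Its values at any five of these points are independent and uniform.
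By Bonferroni's inequality, this happens with probability at least
\[\sum_{j=0}^5(-1)^j\binom{q+1}{j}\Bigl(\frac2q\Bigr)^j=\frac1{15}+O(1/q).\]

All other points lie in the chart $y=1$ and have $x\notin k$.
Write $b(x)=b(x,1)$, and put
\begin{align*}
g(x,z,X,Z)&=Z(x^2-z)+z^2-xXz,\\
\Gamma(x,z,X,Z)&=Z\bigl((r-1)x^2-rz\bigr)+(r+1)z^2-rxXz.
\end{align*}
With $(X,Z)=(x^q,z^q)$ we have $F^b=z^{r-1}g+(X-x)b(x)$.
The conditions for a singular point are $z^{r-2}\Gamma=0$ and
\begin{equation}\label{beq}
(X-x)b(x)=-z^{r-1}g,\qquad(X-x)b'(x)-b(x)=-z^{r-1}\frac{\partial g}{\partial x}.
\end{equation}
When $X\neq x$, the equations (\ref{beq}) prescribe $b(x)$ and $b'(x)$.

\medskip\noindent\textbf{Projections of degree $2\leq s\leq8$.}
Fix $x$ of degree $s$.
The polynomial $\Gamma(x,z,x^q,z^q)$ in $z$ is nonzero, since $p$ cannot divide both $r$ and $r-1$.
It has at most $q+1$ roots, one of which is $z=0$.
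Since $2s\leq r+1$, the pair $(b(x),b'(x))$ is uniform in $\FF_{q^s}^2$.
So these projections contribute at most $\sum_{s\geq2}q^s(q+1)q^{-2s}=O(1/q)$.

\medskip\noindent\textbf{Projections of degree $s\geq9$.}
If $z=0$, then $b$ is divisible by the square of the minimal polynomial of $x$.
The probability that this happens for some such $x$ is at most $q^{-r-1}+\sum_{s\geq9}q^{-s}$.

If $z\neq0$, the first ten Frobenius iterates of $(x,z)$ give a point of the set $V\subset\Aff^{20}$ of tuples $(x_i,z_i)_{0\leq i\leq9}$ such that
\begin{itemize}
\item $x_0,\dots,x_8$ are distinct, and $x_9\neq x_8$,
\item $x_iz_i\neq0$ and $\Gamma(x_i,z_i,x_{i+1},z_{i+1})=0$ for $0\leq i\leq8$.
\end{itemize}
For $xz\neq0$, the equation $\Gamma=0$ defines a line in the $(X,Z)$-plane.
Indeed, the coefficient of $X$ is nonzero if $p\nmid r$, and that of $Z$ is nonzero if $p\mid r$.
So $V$ is open in a tower of affine line bundles, and is irreducible of codimension $9$.

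The equations (\ref{beq}) for the nine consecutive pairs prescribe $b$ and $b'$ at nine distinct points.
As $r\geq17$, these are $18$ independent affine-linear conditions on $b$.
They define an affine bundle over $V$, whose closure $W\subset\PP^{20}\times\PP^{r+1}$ is irreducible of codimension $27$.
The polynomial $\Gamma$ has degree $3$, and the equations (\ref{beq}) have degree at most $r+2$ in $(x,z,X,Z)$.
After homogenizing, Lemma~\ref{bezout} bounds the probability of $b\in\pi(W)$ by
\[\bigl\|(3H_0)^9\bigl((r+2)H_0+h\bigr)^{18}\bigr\|\leq3^9\,2^{18}\,(r+2)^{11}q^{-7}=O(q^{-2/5}),\]
where we used $H_0^{21}=0$.
\end{proof}

\section{The case of large $r$.}\label{large}
We need the following result of Dvir, Kopparty, Saraf and Sudan \cite{DKSS}.
If $\Delta$ is a nonzero polynomial in $N$ variables over $k$, then
\begin{equation}\label{sz}
\sum_{a\in k^N}\operatorname{mult}_a\Delta\leq q^{N-1}\deg\Delta.
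\end{equation}

\begin{lemma}\label{largeresult}
We have $\varepsilon(q,r)=O(1/q+q/r^2)$.
\end{lemma}
\begin{proof}
We may assume that $q$ is large and $r\geq\sqrt q$.
Put $e=\lfloor r/5\rfloor$.
We consider three classes of nonrational closed points $P$.

\medskip\noindent\textbf{Points with $h_P(e)\geq e^2/20$.}
Consider the linear map
\[\mu_Q\colon S_{2d}\oplus S_{2d+1}^3\longrightarrow S_{3d},\qquad(a_0,a_1,a_2,a_3)\longmapsto a_0F_Q+a_1\partial_xF_Q+a_2\partial_yF_Q+a_3\partial_zF_Q.\]
The entries of its matrix are linear in $Q$.

A singularity at a given nonrational geometric point imposes three independent conditions on $Q\in S_r^3\otimes\bar k$.
A singularity at one of the finitely many rational points imposes two.
Counting dimensions shows that $F_Q$ is nonsingular for general $Q$ over $\bar k$.
For such $Q$, the ideal generated by $F_Q$ and its partial derivatives contains a regular sequence of three forms of degree $d$.
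It therefore contains all forms of degree at least $3d-2$, and $\mu_Q$ is surjective over $\bar k$.
So some minor $\Delta(Q)$ of size $\dim S_{3d}$ is a nonzero polynomial.

If $F_Q$ is singular at $P$, every form in the image of $\mu_Q$ vanishes at $P$.
The chosen square submatrix then has corank at least $h_P(3d)\geq e^2/20$.
Hence $\Delta$ has multiplicity at least $e^2/20$ at $Q$.
By (\ref{sz}), this class contributes at most
\[\frac{20\dim S_{3d}}{e^2q}=O\Bigl(\frac{d^2}{r^2q}\Bigr)=O(1/q+q/r^2).\]

\medskip\noindent\textbf{Points on two coprime forms of degree at most $e$.}
The complete intersection of the two forms imposes independent conditions on forms of degree $2e$.
So $h_P(2e)=\deg P$.
Since $4e+1\leq r$, Lemma~\ref{jets} shows that this class contributes $O\bigl(\sum_{s\geq2}q^{2s}q^{-3s}\bigr)=O(q^{-2})$.

\medskip\noindent\textbf{The remaining points.}
Here $h_P(e)<e^2/20<\dim S_e$.
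Let $f$ be a nonzero form over $k$ of least degree $m\leq e$ that vanishes at $P$.
By minimality, $f$ is irreducible over $k$.
It is not a $p$-th power, so it has a nonzero partial derivative.
Minimality then shows that $f$ is nonsingular at $P$.
As $P$ is not in the second class, $f$ divides every form in $S_e$ that vanishes at $P$.
Hence
\[h_P(e)=\dim S_e-\dim S_{e-m}\geq me/2,\]
and so $m<e/10$.

Fix such an $f$ and an index $i$ with $f\nmid G_i$.
Consider the points $P$ of this class that have minimal form $f$ and satisfy $G_i(P)\neq0$.
Varying $Q_i$ shows that $f\mid F_Q$ with probability at most $q^{-(\dim S_r-\dim S_{r-m})}\leq q^{-me/2}$.

For the other forms we condition on a coset, as in the decoupling argument of \cite{Poonen}.
Fix $F$ with $f\nmid F$, and let $F_Q=F+fG_iu$ with $u$ uniform in $S_{r-m}$.
The set $\{f=F_Q=0\}$ does not depend on $u$, and it has at most $md$ closed points.
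If $P$ is one of them, the differential of $fG_i$ at $P$ is nonzero.
So a singularity at $P$ prescribes the value of $u$ there.
This has probability at most $q^{-h_P(r-m)}\leq q^{-me/2}$.

There are at most $q^{3m^2}$ choices of $f$, and three choices of $i$.
The class therefore contributes at most
\[3\sum_{1\leq m<e/10}(md+1)q^{3m^2-me/2}\leq6d\sum_{m\geq1}mq^{-me/5}.\]
This is $O(1/q)$, because $d=O(e^2)$ and $e\geq\lfloor\sqrt q/5\rfloor$.
\end{proof}

\section{The pencil of Asgarli and Ghioca.}\label{pencilsection}
For $\lambda\in k$, let $C_\lambda$ be the curve $F_Q=0$ with $Q=(y^r,\,z^r+\lambda x^r,\,x^r)$.
Put $n=r^2+r+1$.
By Theorem~1.8 of \cite{AG}, the curve $C_\lambda$ has a rational singular point if and only if $x^n+\lambda x^{r+1}-1$ has a root in $k$.

\begin{theorem}\label{pencil}
Let $r\geq2$ and $p\nmid r$.
\begin{enumerate}
\item[(a)] There is an integer $s$, depending only on $r$, such that $C_\lambda$ is smooth as soon as it is smooth at all its $\FF_{q^s}$-points.
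\item[(b)] If $r\geq6$ and $q$ is large in terms of $r$, then $C_\lambda$ is smooth for some $\lambda\in k$.
\end{enumerate}
\end{theorem}
\begin{proof}
For this pencil,
\[\Phi=x^r(Xy-xY)+y^r(Yz-yZ)+(z^r+\lambda x^r)(Zx-zX).\]

(a) The curve $C_0$ is singular at $(1:1:1)$, so let $\lambda\neq0$.
On the line $x=0$ we have
\begin{align*}
\Phi&=y^r(Yz-yZ)-z^{r+1}X,&\Phi_x&=z^rZ,\\
\Phi_y&=ry^{r-1}zY-(r+1)y^rZ,&\Phi_z&=y^rY-(r+1)z^rX.
\end{align*}
So the only links starting on this line are $e_3\to e_2$ and $e_2\to e_1$.
At $e_1$ we have $\Phi=\lambda Z-Y$ and $\Phi_y=X$, so a link from $e_1$ ends at $(0:\lambda:1)$.
No link starts at that point.
Thus no chain of four links starts on $x=0$.

The chains of four links form a closed subset of $(\PP^2)^5$.
By B\'ezout's theorem, the number of its irreducible components is at most some $\kappa=\kappa(r)$.
The image of each component in the first factor is closed and misses a line, so it is a point.
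By Lemma~\ref{link}, the curve $C_\lambda$ has at most $\kappa$ singular points.
We can take $s=\kappa!$.

\medskip
(b) Neither link starting on $x=0$ has the form $v\to\Fr v$.
Also $\partial_yF_Q=x^{q+r}$ when $yz=0$.
So every singular point of $C_\lambda$ lies in the torus $xyz\neq0$.

Let $v\to w$ be a link between distinct points of the torus.
Put
\[(a,b,c)=(X/x,\,Y/y,\,Z/z),\qquad(A,B,C,D)=(x^{r+1}y,\,y^{r+1}z,\,z^{r+1}x,\,\lambda x^{r+1}z).\]
The following three expressions vanish:
\begin{align*}
\Phi&=A(a-b)+B(b-c)+(C+D)(c-a),\\
y\Phi_y&=Aa+B\bigl(rb-(r+1)c\bigr),\\
z\Phi_z&=Bb+rC(c-a)-(C+D)a.
\end{align*}
The combination $a\Phi-(a-b)y\Phi_y+(c-a)z\Phi_z$ gives $C(c-a)^2=B(b-a)(c-b)$.
Since $v\neq w$, this forces $c\neq a$.
Hence
\begin{equation}\label{ratios}
\rho:=\frac AB=\frac{(r+1)c-rb}{a},\qquad\tau:=\frac CB=\frac{(b-a)(c-b)}{(c-a)^2}.
\end{equation}
From the definitions of $A,B,C$ we also have
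\begin{equation}\label{powers}
(x/y)^n=\rho^r\tau,\qquad(z/y)^n=\rho^{-1}\tau^{r+1},\qquad(x/z)^n=\rho^{r+1}\tau^{-r}.
\end{equation}

For $2\leq l\leq\kappa$, consider the tuples $(\lambda,v_0,\dots,v_{l-1})$ over $\bar k$ such that the $v_i$ are distinct points of the torus and $v_0\to\cdots\to v_{l-1}\to v_0$.
We claim that there are finitely many.
If not, there is a nonconstant tuple of this kind over the function field of a curve over $\bar k$.
Let $\hgt(u)=-\sum_\nu\min_j\nu(u_j)$ be the usual height over this field.
With $v_i^{-1}$ the coordinatewise inverse, put
\[\eta_i=\hgt(v_i)+\hgt(v_i^{-1})=\deg(x_i/y_i)+\deg(z_i/y_i)+\deg(x_i/z_i).\]
Let $\delta_i$ be the height of $(a:b:c)$ for the link $v_i\to v_{i+1}$, with indices modulo $l$.
Then $\delta_i\leq\hgt(v_{i+1})+\hgt(v_i^{-1})$, so $\sum\delta_i\leq\sum\eta_i$.
By (\ref{ratios}), this link has $\deg\rho\leq\delta_i$ and $\deg\tau\leq2\delta_i$.
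So (\ref{powers}) gives
\[n\eta_i\leq(2r+2)(\deg\rho+\deg\tau)\leq6(r+1)\delta_i.\]
For $r\geq6$ we have $n>6(r+1)$, and therefore all $\eta_i$ vanish.
The $v_i$ are then constant.
So is $\lambda$, because $\Phi=0$ and $c\neq a$.
This proves the claim.

B\'ezout's theorem now bounds the number of these tuples in terms of $r$.
So only $O_r(1)$ of the curves $C_\lambda$ have a nonrational singular point.
It remains to show that $\phi(x)=x^{-r-1}-x^{r^2}$ omits many values of $k$ on $k^\times$.

The equation $\phi(x)=\phi(1/u)$ gives the curve
\[u^{r^2}(1-x^n)+x^{r+1}(1-u^n)=0.\]
Since $r^2$ and $r+1$ are coprime, this curve has a single branch at the origin.
The geometrically irreducible component through the origin is thus defined over $k$.
It is not a coordinate axis, and it is not $xu=1$.
For large $q$, Weil's bound therefore gives at least $q/2$ ordered pairs $x\neq x'$ in $k^\times$ with $\phi(x)=\phi(x')$.
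The fibres of $\phi$ have at most $n$ elements, so $\phi$ omits at least $q/(2n)$ values $\lambda\in k$.
All but $O_r(1)$ of them give a smooth curve.
\end{proof}

\section{Combining the cases.}\label{results}

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item[(a)] For every prime power $q$ there is a smooth plane-filling curve of degree $q+3$ over $\FF_q$.
\item[(b)] There is an absolute constant $q_0$ such that, for all $q\geq q_0$ and all $d\geq q+2$, there is a smooth plane-filling curve of degree $d$ over $\FF_q$. Such a curve exists for all but finitely many pairs $(q,d)$ with $d\geq q+2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) For $q\geq200$ and $r=2$, Lemmas~\ref{sieve} and~\ref{smallresult} show that $F_Q$ defines a smooth curve with probability at least $0.32-0.23>0$.

For $q<200$ we use the Macaulay2 verification reported after Conjectures~1.5 and~1.6 of \cite{AG}.
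For odd $q<200$, it shows that $x^2G_3+y^2G_1+(z^2+\lambda x^2)G_2$ is nonsingular whenever $x^7+\lambda x^3-1$ has no root in $k$.
For even $q\leq512$, it shows that $x^2G_3+y^2G_1+(z^2+\lambda xy)G_2$ is nonsingular whenever $x^7+\lambda x^5+1$ has no root in $k$.
In both cases $x=0$ is not a root, and each of the $q-1$ nonzero values of $x$ excludes one $\lambda$.
So a suitable $\lambda$ exists.

(b) The degree $q+2$ occurs for every $q$ by \cite{HK}.
Let $d=q+1+r$ with $r\geq2$.
If $r\leq16$, then $\varepsilon(q,r)=O(1/q)$ by Lemma~\ref{smallresult}.
If $r>q^{3/5}$, then $\varepsilon(q,r)=O(q^{-1/5})$ by Lemma~\ref{largeresult}.
In both ranges, Lemma~\ref{sieve} gives a smooth curve once $q$ exceeds an absolute constant.
Lemma~\ref{mediumresult} does the same for $17\leq r\leq q^{3/5}$.

For each of the finitely many $q<q_0$, Poonen's theorem \cite[Theorem~1.2]{Poonen} gives smooth plane-filling curves in all sufficiently large degrees.
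This leaves finitely many pairs $(q,d)$.
\end{proof}

\end{document}
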